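\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\bk}{{\bf k}}
\newcommand{\bq}{{\bf q}}
\newcommand{\bp}{{\bf p}}
\newcommand{\br}{{\bf r}}
\newcommand{\bl}{{\bf l}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\bt}{\boldsymbol{\tau}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large A Sum Rule for the Antiquark Flavor Asymmetry in Nuclei}

\vspace{0.7cm}
Abstract
\end{center}

Two results are presented on the $\bar u-\bar d$ distribution that pions
generate in a nucleus with neutron excess. First, we derive the complete
leading nuclear modification of the $\pi^--\pi^+$ light-cone distribution in
chiral effective theory, for any unpolarized nucleus and with arbitrary nucleon
correlations. There is no modification at the order of the usual pion excess.
The first nonzero term is an energy-weighted charge-exchange sum, and it needs
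no form factor and no new constant. Second, we reduce this sum to explicit two-
and three-nucleon operators and evaluate it for a Fermi gas. Pauli blocking,
which has been thought to enhance the asymmetry, reduces it at every $x$.

\vspace{0.8cm}
\noindent
{\bf 1. Nuclear modification of the charged-pion asymmetry}
\vspace{0.2cm}

Muon-scattering and Drell-Yan experiments have established an excess of
$\bar d$ over $\bar u$ in the proton, with
$\int dx\,(\bar d-\bar u)=0.118\pm0.012$ [1]. A collection of $Z$ free protons
and $N$ free neutrons therefore has an asymmetry proportional to
$\varepsilon=(N-Z)/A$. Kumano pointed out that a nucleus creates an asymmetry
of its own [2]. In his parton-recombination model it appears at small $x$, and
it is proportional to $\varepsilon A^{1/3}\alpha_s/Q^2$.

At larger $x$ the standard source of the asymmetry is the pion cloud [3].
Korpa and Dieperink calculated its modification numerically in a
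$\Delta$-hole model of asymmetric matter [4]. They obtained a $\bar u$ excess
comparable to the free-nucleon term and sensitive to the Migdal parameters.
They attributed it to Pauli blocking and to the dressing of the pion.
Saito {\it et al.} parametrized a similar enhancement in $^3$He and $^3$H [5].
The nuclear distributions of Kulagin and Petti instead assume equal $\pi^+$ and
$\pi^-$ excesses, and the difference is left for future work [6].
Chiral effective theory has been applied to the asymmetry of a single nucleon
[7], and a light-front version was recently introduced for the nucleon and the
deuteron [8]. We know of no systematic result for $N\neq Z$, and we derive one
here.

Several ingredients are not ours. Ericson and Thomas related the nuclear pion
distribution to the spin-isospin response [9]. Sum rules of this response have
been used for the charge-summed pion excess [10]. We use Weinberg's power
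counting and the method of unitary transformations [11]. Equation (13) below is
the Ikeda sum rule [12] at finite momentum.

Let $|A\rangle$ be a nuclear ground state at rest. We assume isospin symmetry
and average over spin projections throughout. With the nucleon mass $M$ and
$\kappa=yM>0$, the $\pi^-$ distribution of the whole nucleus is defined by [6]
\begin{equation}
f_{\pi^-/A}(y)=2\kappa M\int\frac{d^3k}{(2\pi)^3}\sum_n
\Big|\langle n|\frac{\pi_1(\bk)+i\pi_2(\bk)}{\sqrt2}|A\rangle\Big|^2
\delta(\kappa-k_z+E_n).
\end{equation}
Here $\pi_a(\bk)=\int d^3r\,e^{-i\bk\cdot\br}\pi_a(\br)$, and $E_n$ is
measured from the energy of $|A\rangle$. The sum includes states with real
pions. For $\pi^+$ the sign of $i\pi_2$ is reversed. The difference
$f_A=f_{\pi^-/A}-f_{\pi^+/A}$ gives the pion contribution to the antiquark
asymmetry [3,7]:
\begin{equation}
[\bar u-\bar d]^{\pi}_A(x,Q^2)=\int_x\frac{dy}{y}\,f_A(y)\,v_\pi(x/y,Q^2),
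\end{equation}
where $v_\pi$ is the valence distribution of the pion, normalized to one.

We take all momenta, including $\kappa$, to be of order $m_\pi$. A parameter
$\lambda$ counts powers of such momenta divided by the breakdown scale. The
vertices up to $\lambda^3$ are listed in Table 1 [11]. Two of them are needed
explicitly:
\begin{equation}
H_1=\frac{g_A}{2f_\pi}\sum_j\tau_j^a\,\bs_j\cdot\nabla\pi_a(\br_j),\qquad
H_{\rm WT}=\frac{1}{4f_\pi^2}\sum_j\epsilon^{abc}\pi_a(\br_j)\Pi_b(\br_j)\tau_j^c ,
\end{equation}
where $\Pi_a$ is conjugate to $\pi_a$ and $f_\pi=92.4$ MeV. The leading
nuclear Hamiltonian $h$ consists of the kinetic energy, contact forces and
one-pion exchange. All three are of order $\lambda^2$, so its eigenstates are
not expanded.

\begin{center}
\begin{tabular}{|l|l|}\hline
$\lambda$ & $\pi NN$ vertex $H_1$\\ \hline
$\lambda^2$ & kinetic energy, $NN$ contact terms, $H_{\rm WT}$, four-pion vertex\\ \hline
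$\lambda^3$ & $3\pi NN$ vertex, subleading $\pi NN$ and $\pi\pi NN$ vertices,\\
 & $1/M$ correction to $H_1$ (linear in $\Pi$)\\ \hline
\end{tabular}

\vspace{0.2cm}
Table 1 \ Orders of the vertices. A shift of the nucleon mass is omitted.
\end{center}

Write $s_j=\bs_j\cdot\hat\bk$ and
$O_a(\bk)=\sum_js_j\tau_j^ae^{-i\bk\cdot\br_j}$. The operator
$O_+=(O_1+iO_2)/2$ changes a neutron into a proton, and $O_-=(O_1-iO_2)/2$ does
the reverse. With the eigenstates $\Psi_n$ of $h$ and the target state $\Psi$,
we define
\begin{align}
R(k,E)&=\sum_n\Big[\,|\langle\Psi_n|O_+|\Psi\rangle|^2
-|\langle\Psi_n|O_-|\Psi\rangle|^2\Big]\delta(E-E_n),\nonumber\\
D(k)&=\int dE\,E\,R(k,E)-(N-Z)\frac{k^2}{2M}.
\end{align}
Our main result is
\begin{equation}
\boxed{\;\delta f_A(y)\equiv f_A(y)-(N-Z)f_n(y)
=-\frac{g_A^2M}{4\pi^2f_\pi^2}\,
\frac{\kappa^4}{(\kappa^2+m_\pi^2)^2}\,D(\kappa)+O(\lambda^5)\;}
\end{equation}
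where $f_n$ is the distribution $f_A$ of a free neutron. The function $f_n$
starts at order $\lambda^2$, and the term with $D$ is of order $\lambda^4$.

Equation (5) has a simple interpretation. Correlations change the total
strengths for $\pi^-$ and $\pi^+$ emission by the same amount. The two charges
differ only in the energy which is left in the nucleus, and a higher energy
means fewer pions. The modification at a given $y$ depends on the response at
the single momentum $k=yM$. No pion-momentum integral remains, and so no pion
cutoff enters. We now derive Eq.~(5) in five steps.

\vspace{0.2cm}
{\it (i) The pion source.}
Let $\omega_k^2=k^2+m_\pi^2$, and let $H_I$ be the Hamiltonian minus its
free-pion part $H_\pi$. Matrix elements of the Heisenberg equations for $\pi_a$
and $\Pi_a$ give
\begin{equation}
\langle n|\pi_a(\bk)|A\rangle=-\frac{\langle n|j_a(\bk)|A\rangle}{\omega_k^2-E_n^2},
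\qquad
j_a(\bk)=\int d^3r\,e^{-i\bk\cdot\br}
\Big[\frac{\delta H_I}{\delta\pi_a}-iE_n\frac{\delta H_I}{\delta\Pi_a}\Big].
\end{equation}
In Eq.~(1) the denominator equals $k_\perp^2+m_\pi^2+\kappa^2+2\kappa E_n$.
It is positive because $E_n>-m_\pi$. Disconnected terms, in which pions are
created without touching the nucleus, have $E_n>k$ and do not contribute for
$\kappa>0$. The lowest-order source is
$J_a(\bk)=-i(g_Ak/2f_\pi)\,O_a(\bk)$, of order $\lambda$. Since Eq.~(1) is
quadratic in the source, we need it through $\lambda^3$ for final states without
pions and at order $\lambda^2$ for the others.

\vspace{0.2cm}
{\it (ii) Separation of real pions.}
We transform all operators as $X'=e^{-iS}Xe^{iS}$, with $S=S_1+S_2+\cdots$
chosen to decouple the pion vacuum from states with pions. The first generator is
\begin{equation}
S_1=\int\frac{d^3q}{(2\pi)^3}\,\frac{\Pi_b(-\bq)J_b(\bq)}{\omega_q^2},
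\qquad -i[S_1,H_\pi]=-H_1 .
\end{equation}
It produces the second-order term $-\frac i2[S_1,H_1]$. The pion-vacuum average
of this term is $-\frac12\int d^3q\,J_b^\dagger J_b/[(2\pi)^3\omega_q^2]$,
which is one-pion exchange plus a constant. Thus the Hamiltonian in the pion
vacuum is $h$ at order $\lambda^2$. The generator $S_2$ removes the terms of
this order which create or destroy pions, and it has zero vacuum average.

Consider the vacuum average of $j'_a$, for which $E_n=O(\lambda^2)$. The terms
of order $\lambda^2$ are odd in the pion field and drop out. The candidates at
order $\lambda^3$ are the following.

\begin{itemize}
\item
The terms $-\frac12[S_1,[S_1,J_a]]$ and $-i[S_1,\delta H_{\rm WT}/\delta\pi_a]$
contain only the fields $\Pi$, which commute with each other. The commutators
therefore act only on one-body nucleon operators, and they give one-body
operators.
\item
The term $-i[S_2,J_a]$ has zero average, because $J_a$ contains no pion field.
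\item
The four-pion vertex contributes only with two of its fields contracted. This
renormalizes the pion mass and field.
\item
The $3\pi NN$ and subleading $\pi NN$ vertices give one-body operators. The
source of the subleading $\pi\pi NN$ vertices is linear in the pion field and
has zero average.
\item
The terms $E_n\,\delta H_I/\delta\Pi_a$ from $H_{\rm WT}$ and from the $1/M$
vertex start at order $\lambda^5$.
\end{itemize}

The source is thus a one-body operator, and it contains no nucleon momentum.
Rotation, parity and isospin invariance fix its form:
\begin{equation}
\langle{\rm vac}|j'_a(\bk)|{\rm vac}\rangle=[1+\zeta(k)]\,J_a(\bk)+O(\lambda^4),
\end{equation}
where the function $\zeta=O(\lambda^2)$ is the same for every target.

At order $\lambda^2$ the connected source can also create one pion, with
momentum $\bq$ and isospin index $b$. Here $E_n=\omega_q$ to the required
accuracy. The term $-i[S_1,J_a]$ gives
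$[J_b(\bq),J_a(\bk)]/(\omega_q\sqrt{2\omega_q})$. Adding the source of
$H_{\rm WT}$ and writing $\bl=\bk+\bq$, we obtain
\begin{equation}
\langle\bq b|j'_a|{\rm vac}\rangle=
\frac{i}{2f_\pi^2\sqrt{2\omega_q}}\sum_je^{-i\bl\cdot\br_j}
\Big[\Big(\omega_q+\frac{g_A^2\,\bq\cdot\bk}{\omega_q}\Big)\epsilon^{abc}\tau_j^c
-\frac{g_A^2}{\omega_q}\delta^{ab}\bs_j\cdot(\bq\times\bk)\Big].
\end{equation}
This is the leading $\pi N$ scattering amplitude. It is essential for the
argument that chiral symmetry leaves no term independent of both spin and
isospin.

\vspace{0.2cm}
{\it (iii) Two identities.}
Let $\br_{ij}=\br_i-\br_j$, and let $X_{ij}$ be $1$ or
$(\bs_i\cdot\hat\bl)(\bs_j\cdot\hat\bl)$. For any spin-averaged state and any
$\bl\ne0$,
\begin{align}
\sum_{i\ne j}\big\langle(\bt_i\times\bt_j)^3X_{ij}\,e^{i\bl\cdot\br_{ij}}\big\rangle&=0,\\
\bl\times\sum_{i\ne j}\big\langle\bs_i\,\tau_j^3\,e^{\pm i\bl\cdot\br_{ij}}\big\rangle&=0.
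\end{align}
Indeed, rotational invariance makes the first sum a function of $|\bl|$ only,
whereas the relabeling $i\leftrightarrow j$ shows that it is odd in $\bl$. The
sum in Eq.~(11) is a vector function of $\bl$ alone, so it is parallel to $\bl$.

\vspace{0.2cm}
{\it (iv) Final states with a pion.}
We insert Eq.~(9) in Eq.~(1) and sum over nuclear states by closure. The
$\pi^--\pi^+$ difference selects $i\epsilon^{3aa'}j_a'^\dagger j'_{a'}$. For two
different nucleons there are three kinds of terms. The product of the two spin
terms is proportional to $\delta^{aa'}$ and vanishes. The product of the two
isospin terms is proportional to $(\bt_i\times\bt_j)^3$ and vanishes by Eq.~(10).
The cross terms contain $\tau_j^3\,\bs_i\cdot(\bq\times\bk)$, and they vanish by
Eq.~(11) because $\bl\cdot(\bq\times\bk)=0$. These cancellations hold for each
$\bk$ and $\bq$ separately.

The terms with $i=j$ contain either $\tau_j^3\bs_j$, which averages to zero, or
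$\tau_j^3$. Hence these final states contribute exactly $N-Z$ times their
contribution in a neutron.

\vspace{0.2cm}
{\it (v) Final states without pions.}
We insert Eq.~(8) in Eq.~(1). The angular integral removes the delta function
and leaves
\begin{equation}
f_A^{(0\pi)}(y)=\frac{g_A^2M\kappa}{4\pi^2f_\pi^2}\int dE\int_{|\kappa+E|}^{\infty}dk\,
\frac{k^3\,|1+\zeta|^2\,R(k,E)}{(\omega_k^2-E^2)^2}.
\end{equation}
Any rotationally invariant regulator may be used at large $k$. For any operator
$X$ we have
$O_+^\dagger XO_+-O_-^\dagger XO_-=\frac i2\epsilon^{3ab}O_a^\dagger XO_b$.
Closure and Eq.~(10) then give
\begin{equation}
\int dE\,R(k,E)=-\sum_j\langle\tau_j^3\rangle
+\frac i2\sum_{i\ne j}\big\langle(\bt_i\times\bt_j)^3s_is_j\,e^{i\bk\cdot\br_{ij}}\big\rangle
=N-Z .
\end{equation}
This holds for every wave function, so that corrections to $h$ do not affect it.

Since $E=O(\lambda^2)$, we expand Eq.~(12) to first order in $E$. By Eq.~(13),
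the term of zeroth order is $N-Z$ times the neutron one, including the factor
$|1+\zeta|^2$. In the first-order term $\zeta$ can be dropped. The denominator
is even in $E$, so this term comes only from the lower limit, and it is
\[
-\frac{g_A^2M}{4\pi^2f_\pi^2}\,\frac{\kappa^4}{(\kappa^2+m_\pi^2)^2}
\int dE\,E\,R(\kappa,E).
\]
A free neutron has $R=\delta(E-k^2/2M)$. Subtracting $N-Z$ times its
contribution, we arrive at Eq.~(5).

\vspace{0.2cm}
There are two simple checks. For a static neutron, Eq.~(12) gives
\[
f_n(y)=\frac{g_A^2M^2y}{8\pi^2f_\pi^2}\int dk_\perp^2\,
\frac{k_\perp^2+\kappa^2}{(k_\perp^2+\kappa^2+m_\pi^2)^2},
\]
which is the heavy-baryon limit of the known one-loop distribution [7]. Next,
ordinary perturbation theory in $H_1$ gives the equal-time number difference
\[
N_{\pi^-}-N_{\pi^+}=\int\frac{d^3k}{(2\pi)^3}\,\frac{g_A^2k^2}{2f_\pi^2}
\int dE\,\frac{R(k,E)}{2\omega_k(\omega_k+E)^2}.
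\]
Its nuclear part at first order in $E$ is
$-(g_A^2/4\pi^2f_\pi^2)\int dk\,k^4D(k)/\omega_k^4$. This equals the $y$
integral of Eq.~(5).

The result has definite limits. It concerns the pion term, Eq.~(2). Shadowing,
the recombination of Ref.~[2], and modifications of the nucleon core must be
added separately, and we do not claim that they are smaller. The function $D$
refers to a regulated low-energy Hamiltonian whose strength lies at $|E|$ small
compared with $m_\pi$ and $\kappa$. The part of the integral (2) with $\kappa$
near the breakdown scale is not controlled, as is already the case for a
nucleon. Finally, the $\Delta(1232)$ enters at order $\lambda^5$ through the
subleading $\pi\pi NN$ couplings. These couplings are large, so the next order
may be numerically important.

\vspace{0.2cm}
{\bf [Summary]}
The $\pi^+$ and $\pi^-$ excesses of a nucleus are equal at order $\lambda^2$,
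which justifies the assumption of Ref.~[6] at that order. Their difference
starts at order $\lambda^4$. Exchange corrections to the source and
interference in real-pion production do not contribute there, and the entire
effect is given by Eq.~(5).

\vspace{0.8cm}
\noindent
{\bf 2. Flavor asymmetry from nuclear forces and Pauli blocking}
\vspace{0.2cm}

The function $D(k)$ is in principle accessible in spin-longitudinal $(p,n)$ and
$(n,p)$ reactions. It can also be calculated from the ground state alone,
because
\begin{equation}
\int dE\,E\,R(k,E)=\frac i2\epsilon^{3ab}\big\langle O_a^\dagger[h,O_b]\big\rangle .
\end{equation}
Consider a local potential $V_{ij}=v+w\,\bt_i\cdot\bt_j$, with $v=v_c+v_s$ and
$w=w_c+w_s$. The parts $v_c$ and $w_c$ are spin independent, and $v_s$ and
$w_s$ contain the spin-spin and tensor forces. The leading chiral potential with
a local regulator has this form. We find $D=D_T+D_2+D_3$, where
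\begin{align}
D_T&=\frac1{2M}\sum_{i<j}\big\langle(\bt_i\times\bt_j)^3\,s_is_j\;
\bk\cdot(\bp_i+\bp_j)\,\sin(\bk\cdot\br_{ij})\big\rangle,\\
D_2&=\sum_{i<j}\Big\langle(\tau_i^3+\tau_j^3)
\Big[\tfrac43v_s+2w_c+\tfrac23w_s-(s_iws_j+s_jws_i)\cos(\bk\cdot\br_{ij})\Big]\Big\rangle,\\
D_3&=\frac12\sum_{l,i,j}\Big\langle s_l\cos(\bk\cdot\br_{li})
\Big(i[v,s_i](\bt_l\times\bt_i)^3+i[w,s_i](\bt_l\times\bt_j)^3\nonumber\\
&\hspace{4.8cm}-\{w,s_i\}\,[\bt_l\times(\bt_i\times\bt_j)]^3\Big)\Big\rangle .
\end{align}
The last sum runs over ordered triples of different nucleons, and $v$ and $w$
always act on the pair $ij$.

To derive these expressions, we use the fact that Eq.~(14) does not depend on
the direction of $\bk$. We may therefore drop terms odd in $\bk$ or average over
$\hat\bk$. The kinetic energy $T$ gives
\[
[T,O_b]=-\frac1{2M}\sum_js_j\tau_j^b\,\{\bk\cdot\bp_j,e^{-i\bk\cdot\br_j}\}.
\]
In Eq.~(14) its one-body part is $(N-Z)k^2/2M$, and its two-body part is
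Eq.~(15). The potential gives
\[
[V_{ij},s_i\tau_i^b]=[v,s_i]\tau_i^b+[w,s_i]\tau_j^b+i\{w,s_i\}(\bt_i\times\bt_j)^b .
\]
If $O_a^\dagger$ acts on a third nucleon $l$, this yields Eq.~(17).

If $O_a^\dagger$ and $O_b$ both act on nucleon $i$, we use
$\epsilon^{3ab}\tau_i^a(\bt_i\cdot\bt_j)\tau_i^b=-2i\tau_j^3$ and obtain
$\tau_i^3(V_{ij}-s_ivs_i)+\tau_j^3s_iws_i$. The average of $s_ivs_i$ over
$\hat\bk$ is $v_c-v_s/3$, and likewise for $w$. We add the term with
$i\leftrightarrow j$ and note that $\bt_i\cdot\bt_j=1$ whenever
$\tau_i^3+\tau_j^3\ne0$. This gives the first three terms of Eq.~(16).

If they act on different members of the pair, the averaged spin-space factor is
a scalar which is even in $\br_{ij}$. It is then a combination of the central,
spin-spin and tensor operators, and so it is symmetric in $i$ and $j$. Only
symmetric isospin factors survive the sum over pairs. The only one is the first
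term of
\[
\epsilon^{3ab}\tau_i^a(\bt_i\cdot\bt_j)\tau_j^b=2i(\tau_i^3+\tau_j^3)+(\bt_i\times\bt_j)^3 ,
\]
and it gives the last term of Eq.~(16).

As a check, take two neutrons in a $^1S_0$ state at $k=0$, with
$v_s=v_\sigma\bs_1\cdot\bs_2$ and $w_s=w_\sigma\bs_1\cdot\bs_2$. Equation (16)
gives $8\langle v_\sigma-w_c\rangle$. This is the strength $2$ multiplied by the
difference of the $^3S_1$ and $^1S_0$ potentials, as it should be.

Two properties follow from Eqs.~(15)--(17). The term $D_2$ involves only $pp$ and
$nn$ pairs, although $np$ pairs dominate the tensor correlations. Moreover,
$v_c$ does not appear explicitly. In $^3$H and $^3$He, the approximation
$V=v_c$ with a symmetric spatial wave function therefore gives $D_2=D_3=0$. It
also gives $D_T=0$, because $(\bt_i\times\bt_j)^3s_is_j$ is odd under exchange
and the spin-isospin state is totally antisymmetric. Thus the leading
modification in these nuclei comes entirely from forces which break Wigner's
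SU(4) symmetry. For any forces it is proportional to $y^4$ at small $y$, whereas
$f_n\propto y$. A modification proportional to $f_n$, as assumed in Ref.~[5],
does not occur through order $\lambda^4$.

\vspace{0.2cm}
Next we consider Pauli blocking in a Fermi gas with volume $\Omega$ and Fermi
momenta $k_n>k_p$. An occupied proton state and an occupied neutron state block
one transition in each direction. An individual proton is blocked more often
than an individual neutron, as noted in Ref.~[4], but the two totals are equal.
With occupation numbers $n_p$ and $n_n$, energies $e(p)=p^2/2M$, and
$p'=|\bp-\bk|$, blocking adds to $R$ the term
\begin{equation}
R_B(k,E)=2\Omega\int\frac{d^3p}{(2\pi)^3}
\big[n_p(p)n_n(p')-n_n(p)n_p(p')\big]\,\delta\big(E-e(p')+e(p)\big).
\end{equation}
The substitution $\bp\to\bk-\bp$ shows that $R_B$ is odd in $E$. For $E>0$ we
have $p'>p$. In that case $n_p(p')=1$ implies $n_p(p)=n_n(p')=1$, and hence
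$R_B\ge0$. Equation (12) with $\zeta=0$ now gives, without any expansion in $E$,
\begin{equation}
\delta f_B(y)=-\frac{g_A^2M\kappa}{4\pi^2f_\pi^2}\int_0^\infty dE
\int_{|\kappa-E|}^{\kappa+E}dk\,\frac{k^3R_B(k,E)}{(\omega_k^2-E^2)^2}\;\le\;0 .
\end{equation}
The sign is unchanged by any form factor which depends on $k$ and $E^2$. For
$v_\pi\ge0$, {\it Pauli blocking can only lower $\bar u-\bar d$ in a
neutron-rich gas}, at every $x$ and for every neutron excess. This sign is
opposite to that of the recombination term for a symmetric nucleon sea [2] and
to that of the total effect in Refs.~[4,5].

The first moment of $R_B$ can be obtained in closed form. It is
$2\Omega/[(2\pi)^3M]$ times the integral of $k^2-2\bk\cdot\bp$ over the region
$p<k_p$, $|\bp-\bk|<k_n$. Put $k_\pm=k_n\pm k_p$. For $k<k_-$ the region is the
whole proton sphere. For $k_-<k<k_+$ it consists of two spherical caps, with
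volumes ${\cal V}_p$ and ${\cal V}_n$ and a common base of radius $b$. The
integral of $\hat\bk\cdot\bp$ over the first cap is $\pi b^4/4$, and that of
$\hat\bk\cdot\bp-k$ over the second is $-\pi b^4/4$. The required integral is
therefore $k^2({\cal V}_p-{\cal V}_n)$, where
\[
{\cal V}_{p,n}=\pi\Big(\tfrac23k_{p,n}^3-k_{p,n}^2c_{p,n}+\tfrac13c_{p,n}^3\Big),
\qquad c_{p,n}=\frac{k^2\mp k_+k_-}{2k}.
\]
We obtain
\begin{equation}
D(k)=\begin{cases}
Zk^2/M, & k\le k_-,\\[1mm]
\dfrac{A\,k_-(k_+-k)^2\,[\,3k_+k^2-k_-^2(2k+k_+)\,]}{16\,Mk\,(k_p^3+k_n^3)}, & k_-\le k\le k_+,\\[3mm]
0, & k\ge k_+ .
\end{cases}
\end{equation}

Write $k_{n,p}=k_F(1\pm\varepsilon)^{1/3}$, $t=k/2k_F$ and $\mu=m_\pi/2k_F$. To
first order in $\varepsilon$, Eq.~(20) becomes
$D/A=\varepsilon(k_F^2/M)\,t(1-t)^2$. The change in the integrated asymmetry is
finite:
\begin{equation}
\frac1A\int dx\,\delta[\bar u-\bar d]_A^\pi
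=-\varepsilon\,\frac{g_A^2k_F^3}{2\pi^2f_\pi^2M}\,I(\mu),
\end{equation}
\[
I(\mu)=\int_0^1\frac{t^5(1-t)^2dt}{(t^2+\mu^2)^2}
=\frac1{12}+\frac72\mu^2-\mu^2\Big(1-\frac32\mu^2\Big)\ln\Big(1+\frac1{\mu^2}\Big)
-5\mu^3\arctan\frac1\mu .
\]
For $g_A=1.27$, $m_\pi=138$ MeV, $M=939$ MeV and $k_F=263$ MeV, we have
$I=0.036$, and Eq.~(21) equals $-0.0067\,\varepsilon$. This is a reduction of
the free-nucleon value $0.118\,\varepsilon$ by about 6\%.

Nuclear forces can reverse the sign. A solvable example is the addition of a
constant isospin force $V_{ij}=(2S_V/A)\,\bt_i\cdot\bt_j$. It depends only on
the total isospin, so that the Fermi gas remains an eigenstate, and it
contributes $S_V\varepsilon^2$ to the energy per nucleon. For large $A$ it
lowers the $n\to p$ transition energies by $4\varepsilon S_V$ and raises the
$p\to n$ ones by the same amount. The sum of the two strengths at
$\varepsilon=0$ is $A(3t-t^3)/2$ for $t<1$ and $A$ for $t>1$. With the kinetic
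symmetry energy $S_T=k_F^2/6M$, we get to first order in $\varepsilon$
\begin{equation}
\frac{D}{A}=6\varepsilon t\Big[S_T(1-t)^2-S_V\Big(1-\frac{t^2}{3}\Big)\Big]\quad(t\le1),
\qquad \frac DA=-4\varepsilon S_V\quad(t\ge1).
\end{equation}
The two parts of the symmetry energy enter with opposite signs. If $S_V>S_T$,
the nucleus generates a $\pi^-$ excess at every $y$, and hence a $\bar u$
excess. This example is only an illustration. The sign in a real nucleus such as
tungsten requires Eqs.~(15)--(17) with correlated wave functions, and we have not
carried out that evaluation.

\vspace{0.2cm}
{\bf [Summary]}
The leading nuclear modification of the charged-pion asymmetry is a ground-state
expectation value of known operators. It vanishes for $A=3$ in the Wigner limit.
In a neutron-rich Fermi gas it is known in closed form, and it reduces
$\bar u-\bar d$. A nuclear enhancement of $\bar u-\bar d$ by pions cannot be due
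to Pauli blocking alone; it has to come from the nuclear interaction.

\vspace{0.4cm}
\begin{center}{\bf References}\end{center}

\begin{description}
\item[{[1]}] P. Amaudruz {\it et al.} (NMC), Phys. Rev. Lett. {\bf 66}, 2712 (1991);
R. S. Towell {\it et al.} (E866), Phys. Rev. {\bf D64}, 052002 (2001).

\item[{[2]}] S. Kumano, {\it Parton Distributions in Nuclei}, SAGA-HE-68-94 (1994);
Phys. Lett. {\bf B342}, 339 (1995).

\item[{[3]}] J. D. Sullivan, Phys. Rev. {\bf D5}, 1732 (1972);
A. W. Thomas, Phys. Lett. {\bf B126}, 97 (1983).

\item[{[4]}] C. L. Korpa and A. E. L. Dieperink, Phys. Lett. {\bf B446}, 15 (1999).

\item[{[5]}] K. Saito, V. Guzey, K. Tsushima, and A. W. Thomas,
Phys. Lett. {\bf B517}, 93 (2001).

\item[{[6]}] S. A. Kulagin and R. Petti, Phys. Rev. {\bf C90}, 045204 (2014), Sec.~II B.

\item[{[7]}] J.-W. Chen and X. Ji, Phys. Rev. Lett. {\bf 87}, 152002 (2001);
Y. Salamu, C.-R. Ji, W. Melnitchouk, and P. Wang, Phys. Rev. Lett. {\bf 114}, 122001 (2015).

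\item[{[8]}] X. Cao, S. Cheng, Y. Duan, Y. Li, S. Xu, and X. Zhao, arXiv:2601.13567.

\item[{[9]}] M. Ericson and A. W. Thomas, Phys. Lett. {\bf B128}, 112 (1983).

\item[{[10]}] B. L. Friman, V. R. Pandharipande, and R. B. Wiringa,
Phys. Rev. Lett. {\bf 51}, 763 (1983);
V. R. Pandharipande {\it et al.}, Phys. Rev. {\bf C49}, 789 (1994);
D. S. Koltun, Phys. Rev. {\bf C57}, 1210 (1998).

\item[{[11]}] S. Weinberg, Nucl. Phys. {\bf B363}, 3 (1991);
E. Epelbaum, W. Gl\"ockle, and U.-G. Mei{\ss}ner, Nucl. Phys. {\bf A637}, 107 (1998);
E. Epelbaum, Eur. Phys. J. {\bf A34}, 197 (2007).

\item[{[12]}] K. Ikeda, S. Fujii, and J. I. Fujita, Phys. Lett. {\bf 3}, 271 (1963).
\end{description}

\end{document}
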